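\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{defs}[thm]{Definitions}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\o{\overline\Omega}
\def\ro{\R\times\o}
\def\te{\tilde e}
\def\vp{\varphi}
\def\T{\mathcal T}
\def\cl{c_{\rm lin}}
\def\av#1{\langle #1\rangle}
\def\qed{\hfill$\Box$\medskip}
\begin{document}
\title{\textbf{Min-max and max-min formul{\ae} for the speeds of propagation in periodic media with an arbitrary nonlinearity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract.} We consider the equation
$$u_t=\nabla\cdot(A(z)\nabla u)+q(z)\cdot\nabla u+f(z,u)$$
in a periodic domain. El Smaily proved a min-max and a max-min formula for the front speed when $f$ is of combustion type, and a min-max formula when $f$ is of ZFK type. We prove both kinds of formul{\ae} for every periodic Lipschitz nonlinearity vanishing at $0$ and $1$, and for every periodic drift. At each level the two formul{\ae} have the same value, which is the speed of that level for solutions with step-like data. No front is assumed to exist, no steady state is assumed to be stable or isolated, and the speed may be zero. In particular, we obtain a max-min formula for the ZFK minimal speed. Finally, we determine exactly when the minimizer in the ZFK min-max formula is unique. It is never unique in the KPP case.

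\tableofcontents

\section{Introduction and main results}
\subsection{The periodic framework and known results}
Our aim is to characterize by variational formul{\ae} the speeds of propagation for
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
u_t=\nabla\cdot(A(z)\nabla u)+q(z)\cdot\nabla u+f(z,u),& z\in\Omega,\\[2pt]
\nu\cdot A\nabla u=0,& z\in\partial\Omega,
\end{array}\right.
\end{equation}
where $\nu$ is the outward unit normal. The geometry is that of \cite{BH,ES}. Let $1\le d\le N$ and write $z=(x,y)\in\R^d\times\R^{N-d}$. The set $\Omega\subset\R^N$ is a nonempty connected open set of class $C^3$. It is bounded in $y$ and invariant under the translations of $x$ by $L_1\mathbb Z\times\dots\times L_d\mathbb Z$. The word \emph{periodic} always refers to these translations. We denote by $C=\{z\in\Omega:0<x_i<L_i\}$ the periodicity cell, and by $\av v$ the mean of $v$ over $C$.

The matrix field $A\in C^{2,\delta}(\o)$ is periodic, symmetric and uniformly elliptic. The vector field $q\in C^{1,\delta}(\o)$ is periodic. Our only standing assumption on the nonlinearity is
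\begin{equation}\label{f}
f\hbox{ is periodic and Lipschitz on }\o\times[0,1],\qquad f(\cdot,0)=f(\cdot,1)=0.
\end{equation}
We extend $f$ by $0$ for $u\notin[0,1]$ and call $\Lambda$ its Lipschitz constant in $u$. We often write $f(u)$ for $f(z,u)$. A unit vector $e\in\R^d$ is fixed, and $\te=(e,0)\in\R^N$. Speeds are counted positively in the direction $-e$.

\begin{notation}\rm
For $\vp=\vp(s,z)$, let $D\vp=\nabla_z\vp+\te\vp_s$ and $F[\vp]=D\cdot(AD\vp)$. We call $\vp$ \emph{regular} if it is periodic, it has a finite $C^{1,\mu}(\ro)$ norm for every $\mu<1$, the distribution $F[\vp]$ belongs to $C(\ro)$, and $\nu\cdot AD\vp=0$ on $\R\times\partial\Omega$. Let $\T$ be the set of regular functions with $\vp_s>0$ in $\ro$. For $\vp\in\T$, the limits $\vp(\pm\infty)=\vp(\pm\infty,\cdot)$ exist uniformly, and we set
$$R\vp=\frac{F[\vp]+q\cdot D\vp+f(z,\vp)}{\vp_s},\qquad E=\{\vp\in\T:\ \vp(-\infty)=0,\ \vp(+\infty)=1\}.$$
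\end{notation}

\begin{defs}\rm
A \emph{front} with speed $c\ne0$ is a function $\phi\in E$ with $R\phi\equiv c$. Then $\phi(x\cdot e+ct,z)$ is a pulsating travelling front of (\ref{eq}). A \emph{stationary front} is a stationary solution $0\le U\le1$ which tends uniformly to $0$ as $x\cdot e\to-\infty$ and to $1$ as $x\cdot e\to+\infty$. A \emph{periodic state} is a periodic stationary solution with values in $[0,1]$.

A solution of (\ref{eq}) for $t>0$ is \emph{step-like} if its measurable initial datum takes values in $[0,1]$ and, for some $M$, equals $0$ for $x\cdot e\le-M$ and $1$ for $x\cdot e\ge M$. Its leading and trailing speeds are
$$c^+=\inf\Big\{c:\lim_{t\to\infty}\sup_{x\cdot e\le-ct}u(t,z)=0\Big\},\qquad
c^-=\sup\Big\{c:\lim_{t\to\infty}\inf_{x\cdot e\ge-ct}u(t,z)=1\Big\}.$$
\end{defs}

Some statements will involve one of the following conditions, for some $\rho\in(0,1)$:
\begin{align}
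&f(z,\cdot)\hbox{ is nonincreasing on }[1-\rho,1]\hbox{ for all }z,\label{near1}\\
&f(z,\cdot)\hbox{ is nonincreasing on }[0,\rho]\hbox{ for all }z.\label{near0}
\end{align}
The two classical cases are defined as follows. In both, $f\ge0$, condition (\ref{near1}) holds, $\nabla\cdot q=0$, $q\cdot\nu=0$ on $\partial\Omega$, and $\av{q_i}=0$ for $i\le d$.
\begin{itemize}
\item In the \emph{combustion case}, there is $\theta_*\in(0,1)$ such that $f=0$ for $u\le\theta_*$ and $\max_zf(z,u)>0$ for $\theta_*<u<1$.
\item In the \emph{ZFK case}, $f\in C^{1,\delta}(\o\times[0,1])$ and $\max_zf(z,u)>0$ for $0<u<1$. The \emph{KPP case} is the subcase where $0<f(z,u)\le f_u(z,0)u$ for $0<u<1$.
\end{itemize}
Berestycki and Hamel \cite{BH} proved that, in the combustion case, a front exists for exactly one speed $c(e)>0$. In the ZFK case, they proved that fronts exist exactly for the speeds $c\ge c^*(e)$, where $c^*(e)>0$. These speeds have the following characterization.

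\begin{thm}[El Smaily \cite{ES}]\label{thmES}
In the combustion case,
$$c(e)=\min_{\vp\in E}\sup_{\ro}R\vp=\max_{\vp\in E}\inf_{\ro}R\vp,$$
and the only optimizers are the shifts in $s$ of the front. In the ZFK case,
$$c^*(e)=\min_{\vp\in E}\sup_{\ro}R\vp,\qquad\hbox{while}\qquad\sup_{\vp\in E}\inf_{\ro}R\vp=+\infty.$$
\end{thm}

Formul{\ae} of this type go back to Hadeler and Rothe \cite{HR}. They were developed by Volpert, Volpert and Volpert \cite{VVV}, by Hamel \cite{H99} in cylinders, and by Heinze, Papanicolaou and Stevens \cite{HPS} for fronts satisfying a stability assumption. For the homogeneous equation on the line, Benguria and Depassier \cite{BD} gave an integral principle which bounds the speed from below. The proofs in \cite{ES,H99,HPS} compare a test function with a front that is already known to exist. For a general $f$, however, propagation may be blocked, different levels may move at different speeds, and there may be no front at all.

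\subsection{Main results}
To treat a general nonlinearity, we let the test functions cross one of the states $0$ and $1$. We evaluate $R\vp$ only between these states.

\begin{notation}\rm
Let
$$E^+=\{\vp\in\T:\vp(-\infty)\ge0,\ \vp(+\infty)>1\},\qquad E^-=\{\vp\in\T:\vp(-\infty)<0,\ \vp(+\infty)\le1\},$$
where the inequalities hold at every point of $\o$. Let
$$R^+\vp=\sup_{\{0<\vp<1\}}R\vp,\qquad R^-\vp=\inf_{\{0<\vp<1\}}R\vp.$$
\end{notation}

Our main result uses nothing beyond the standing assumptions.

\begin{thm}\label{main}
Assume (\ref{f}). For every $\theta\in[0,1)$,
\begin{equation}\label{mm1}
\inf_{\vp\in E^+,\ \av{\vp(-\infty)}\le\theta}R^+\vp\;=\;\sup_{\vp\in E^-,\ \av{\vp(+\infty)}>\theta}R^-\vp\;=:\;\gamma(\theta)\in\R,
\end{equation}
and for every $\theta\in(0,1]$,
\begin{equation}\label{mm2}
\inf_{\vp\in E^+,\ \av{\vp(-\infty)}<\theta}R^+\vp\;=\;\sup_{\vp\in E^-,\ \av{\vp(+\infty)}\ge\theta}R^-\vp\;=:\;\tilde\gamma(\theta)\in\R.
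\end{equation}
These numbers are the speeds of the level $\theta$, in the following sense. There is a nonincreasing, right-continuous family $(p_c)_{c\in\R}$ of periodic states such that
\begin{equation}\label{levels}
\gamma(\theta)=\min\{c:\av{p_c}\le\theta\},\qquad\tilde\gamma(\theta)=\inf\{c:\av{p_c}<\theta\},
\end{equation}
and every step-like solution satisfies, for all $c<c'$,
\begin{equation}\label{spread}
\limsup_{t\to\infty}\ \sup_{x\cdot e\le-c't}(u-p_c)\le0,\qquad\liminf_{t\to\infty}\ \inf_{x\cdot e\ge-ct}(u-p_{c'})\ge0.
\end{equation}
In particular, $c^+=\gamma(0)$ and $c^-=\tilde\gamma(1)$.
\end{thm}

Thus each speed can be bounded from above and from below, with arbitrary precision, by a single test function. By (\ref{spread}), for all $c$ outside a countable set, $u-p_c\to0$ in the frame moving with speed $c$.

Property (\ref{spread}) is related to propagating terraces. On the line, we refer to Fife and McLeod \cite{FM}, to Ducrot, Giletti and Matano \cite{DGM}, and to Pol\'a\v cik \cite{P}. In higher dimensions, the closest result is due to Giletti and Rossi \cite{GR1,GR2}, for $\Omega=\R^N$ and $q=0$. They assume that $f$ is $C^1$, that $0$ and $1$ are linearly stable, and that every periodic state is linearly stable or linearly unstable. They construct a terrace, and they prove (\ref{spread}), for a larger class of initial data, when all its speeds are nonzero. Theorem \ref{main} needs none of these assumptions, but it does not assert the existence of fronts.

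The second result returns to the set $E$ and to the cases where a front exists.

\begin{thm}\label{thmE}
Assume (\ref{f}).
\begin{enumerate}
\item[(i)] If (\ref{near1}) holds, then $\displaystyle c^+=\inf_{\vp\in E}\sup_{\ro}R\vp$. If (\ref{near0}) holds, then $\displaystyle c^-=\sup_{\vp\in E}\inf_{\ro}R\vp$.
\item[(ii)] Assume (\ref{near1}) and (\ref{near0}). If there is a front with speed $c\neq0$, both quantities in (i) equal $c$. If there is a stationary front, both equal $0$.
\item[(iii)] In the ZFK case, $c^-=c^+=c^*(e)$, and the following max-min formula holds:
\begin{equation}\label{maxmin}
c^*(e)=\sup_{\vp\in E^-,\ \vp(+\infty)=1}\ \inf_{\{\vp>0\}}R\vp .
\end{equation}
\end{enumerate}
\end{thm}

Part (ii) covers the combustion case, and also moving or pinned bistable fronts under (\ref{near1}) and (\ref{near0}). Condition (\ref{near1}) cannot simply be dropped in (i). Indeed, for $u_t=u_{xx}-u(1-u)$ there are fronts with every speed $c\le-2$, so the infimum over $E$ is $-\infty$. This is the reason for introducing $E^\pm$.

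Our last result describes the \emph{minimizers}, that is, the functions $\vp\in E$ with $\sup R\vp=c^+$. We assume that, for some function $\zeta$ and some $M,\beta>0$,
\begin{equation}\label{C1}
|f(z,u)-f(z,v)-\zeta(z)(u-v)|\le Mu^\beta(u-v)\quad\hbox{for }0\le v\le u\hbox{ small}.
\end{equation}
Let $k(\lambda)=k_\zeta(\lambda)$ be the principal eigenvalue recalled in (\ref{eig}) below. The linear speed is $\cl=\inf_{\lambda>0}k(\lambda)/\lambda\in[-\infty,\infty)$.

\begin{thm}\label{thmmin}
Assume (\ref{f}), (\ref{near1}), (\ref{C1}) and $c^+\ne0$.
\begin{enumerate}
\item[(a)] If $c^+>\cl$, every minimizer is a front, and any two minimizers differ by a shift in $s$.
\item[(b)] Suppose that $k(0)>0$, that $c^+=\cl=k(\lambda^*)/\lambda^*$ for some $\lambda^*>0$, and that $\phi^*$ is a front with speed $c^+$. Then the shifts of $\phi^*$ are the only minimizers if and only if $\phi^*=O(e^{\lambda^*s})$ as $s\to-\infty$.
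\item[(c)] If, in the situation of (b), $f(z,u)\le\zeta(z)u$ on $\o\times[0,1]$, then there is a minimizer which is not a front.
\end{enumerate}
\end{thm}

Parts (a) and (b) exhaust the ZFK case, where $\zeta=f_u(\cdot,0)\geq0$. Indeed, if $\zeta\equiv0$ then $\cl\le0<c^*(e)$. Otherwise $k(0)>0$, the infimum defining $\cl$ is attained, and $c^*(e)\ge\cl$; see \cite{BH,H08}. In the KPP case $c^*(e)=\cl$ by \cite{BHN}, so (c) applies.

\begin{remark}\rm
It is stated in \cite[Remark 1.10]{ES} that uniqueness of the front with minimal speed implies uniqueness of the minimizer. KPP fronts are unique \cite{HRo}, so (c) shows that this remark needs correction. Theorem \ref{thmES} is not affected.

For example, take $u_t=u_{xx}+u(1-u)(1+au)$ with $a\ge0$. Here $c^*=2=\cl$ for $a\le2$, and $c^*>2$ for $a>2$ \cite{HR}. The function $\vp=(1+e^{-s})^{-1}$ satisfies $R\vp=2+(a-2)\vp$. For $a<2$ it is a minimizer and not a front. For $a\ge2$, the minimizer is unique up to shifts by (a) and (b).
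\end{remark}

The link between fast decay and nonlinear selection of the speed was studied in periodic media by El Smaily and Ou \cite{EO}, who also gave bounds on $c^*(e)$ by sub- and supersolutions. The decay condition in (b) is the one which, for homogeneous equations, marks the transition from pulled to pushed fronts; see Wu, Xiao and Zhou \cite{WXZ}.

\section{Main tools: change of variables and maximum principles}
Let
$$L_c\vp=F[\vp]+q\cdot D\vp-c\vp_s,\qquad\hbox{so that}\qquad L_c\vp+f(\vp)=(R\vp-c)\vp_s\quad\hbox{for }\vp\in\T.$$
If $c\ne0$, the change of variables $u(t,z)=\vp(x\cdot e+ct,z)$ turns $L_c$ into the uniformly parabolic operator $\nabla\cdot(A\nabla)+q\cdot\nabla-\partial_t$. \emph{We solve equations only for $c\neq0$.} Zero speeds will be reached by approximation.

All functions of $(s,z)$ are periodic. A locally Lipschitz function $\vp$ is a \emph{subsolution} of $L_c\vp+g(s,z,\vp)=0$ if
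$$\int_{\R\times C}-AD\vp\cdot Dv+\big(q\cdot D\vp-c\vp_s+g(s,z,\vp)\big)v\ \ge0$$
for every Lipschitz periodic $v\ge0$ on $\ro$ with compact support in $s$. This includes the boundary inequality. Supersolutions, and the local versions of these notions, are defined in the same way. When $g=f$, we speak of sub- or supersolutions \emph{with speed $c$}. Since
$$L_{c'}\vp=L_c\vp+(c-c')\vp_s,$$
a nondecreasing subsolution remains one when $c$ decreases, and a nondecreasing supersolution remains one when $c$ increases.

We use the following standard facts.

\medskip\noindent\textbf{(T1) Gluing.} The maximum of two subsolutions is a subsolution, and the minimum of two supersolutions is a supersolution. The differential inequality for each function is needed only near the set where that function is selected (Kato's inequality).

In particular, let $\vp_1$ and $\vp_2$ be subsolutions near $\{s\le b\}$ and $\{s\ge a\}$ respectively, with $a<b$. Suppose that $\vp_2<\vp_1$ at $s=a$ and $\vp_1<\vp_2$ at $s=b$. Then the function equal to $\vp_1$ for $s\le a$, to $\max(\vp_1,\vp_2)$ for $a\le s\le b$, and to $\vp_2$ for $s\ge b$ is a subsolution. Supersolutions are glued in the same way.

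\medskip\noindent\textbf{(T2) Strong maximum principle.} Let $B$ be bounded. A supersolution $v\ge0$ of $L_cv+Bv=0$ in $\ro$ is either positive or identically zero. Indeed, if it vanishes at a point, it vanishes at all earlier times $t$, hence everywhere by periodicity. Locally, a function $v\ge0$ cannot vanish at a point near which $L_cv+Bv\le-m<0$.

\medskip\noindent\textbf{(T3) The resolvent.} For $K>0$ and $h$ bounded, the problem $Kw-L_cw=h$, $\nu\cdot AD w=0$ has a unique bounded solution $w=Gh$. It is given by Duhamel's formula in the variables $(t,z)$. The operator $G$ commutes with shifts in $s$ and satisfies $GK=1$. If $h\ge0$ and $h\not\equiv0$, then $Gh>0$. Bounded supersolutions of this problem lie above $Gh$, and bounded subsolutions lie below it.

Parabolic $L^p$ estimates bound $Gh$ in $W^{1,2}_p$ on unit cylinders, for all $p<\infty$. If $h$ is Lipschitz, they apply also to $(Gh)_s=G(h_s)$, and so $Gh$ is regular.

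\medskip\noindent\textbf{(T4) Principal eigenvalues.} Fix a periodic $\chi\in C^2(\o)$ with $\chi\le0$ and $\nu\cdot A(\nabla\chi+\te)=0$ on $\partial\Omega$. For instance, solve $\nabla\cdot(A\nabla\chi)=\chi$ with this boundary condition and subtract a constant.

For a bounded measurable periodic $B=B(z)$ and $\lambda\in\R$, there is a unique number $k_B(\lambda)$ for which some positive periodic $\psi_\lambda\in\bigcap_{p<\infty}W^{2,p}_{loc}(\o)$ satisfies, for all $c$,
\begin{equation}\label{eig}
(L_c+B)(e^{\lambda s}\psi_\lambda)=(k_B(\lambda)-c\lambda)\,e^{\lambda s}\psi_\lambda,\qquad\nu\cdot AD(e^{\lambda s}\psi_\lambda)=0 .
\end{equation}
This follows from the Krein--Rutman theorem. The eigenvalue is simple, and factoring $e^{\lambda\chi}$ out of $\psi_\lambda$ removes $\lambda$ from the boundary condition. Hence $k_B$, and $\psi_\lambda$ normalized by its mean, are analytic in $\lambda$. By elliptic estimates and uniqueness, $k_{B_n}(\lambda)\to k_B(\lambda)$ whenever $B_n\to B$ boundedly and almost everywhere.

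\medskip\noindent\textbf{Cut-off functions.} Fix a smooth nondecreasing $\xi$ with $\xi=0$ on $(-\infty,0]$ and $\xi=1$ on $[1,\infty)$. Set
$$\xi_\sigma(s,z)=\xi(s-\sigma+\chi(z)),\qquad S_0=1+\|\chi\|_\infty.$$
Then $\xi_\sigma=0$ for $s\le\sigma$, $\xi_\sigma=1$ for $s\ge\sigma+S_0$, and $\nu\cdot AD\xi_\sigma=0$ on the boundary.

\medskip\noindent\textbf{Symmetry.} Replace $\vp(s,z)$, $f(z,u)$, $e$, $c$ by $1-\vp(-s,z)$, $-f(z,1-u)$, $-e$, $-c$. This changes the sign of $R$. It exchanges $E^+$ with $E^-$, subsolutions with supersolutions, and (\ref{near1}) with (\ref{near0}).

\begin{lemm}\label{iter}
Let $c\ne0$. Let $g(s,z,u)$ be periodic and Lipschitz on $\ro\times[0,1]$, and nondecreasing in $s$, with $g(s,z,0)\ge0\ge g(s,z,1)$. Consider solutions, subsolutions and supersolutions of $L_cw+g(s,z,w)=0$ with values in $[0,1]$.

There is a minimal solution, which lies below all supersolutions, and a maximal solution, which lies above all subsolutions. Both are nondecreasing in $s$. All solutions are regular, with bounds that depend on $g$ only through its Lipschitz norm. A nondecreasing solution is either independent of $s$ or belongs to $\T$.
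\end{lemm}
\noindent\textit{Proof.} Choose $K$ such that $H(s,z,u)=Ku+g(s,z,u)$ satisfies $H_u\ge1$. The map $w\mapsto G(H(\cdot,w))$ preserves order, the range $[0,1]$, and monotonicity in $s$. Its iterates starting from $0$ increase to a fixed point, and by (T3) they stay below every supersolution. Starting from $1$ gives the maximal solution.

A fixed point is H\"older continuous by the $L^p$ estimates. It is then Lipschitz by the Schauder estimates, and hence regular by (T3). Finally, if $w_s\ge0$, then $w_s=G(\partial_s[H(\cdot,w)])\ge G(w_s)$, which is positive unless $w_s\equiv0$.\qed

\begin{lemm}\label{weak}
Let $u$ be step-like. If $\vp_1\in E^+$ and $R^+\vp_1<c$, then
$$\limsup_{t\to\infty}\sup_{x\cdot e\le-ct}(u-\vp_1(-\infty))\le0.$$
If $\vp_2\in E^-$ and $R^-\vp_2>c$, then
$$\liminf_{t\to\infty}\inf_{x\cdot e\ge-ct}(u-\vp_2(+\infty))\ge0.$$
Consequently, $R^+\vp_1<R^-\vp_2$ implies $\vp_2(+\infty)\le\vp_1(-\infty)$.
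\end{lemm}
\noindent\textit{Proof.} Choose $c'\ne0$ with $R^+\vp_1<c'<c$. By (T1), $W=\min(\vp_1,1)$ is a supersolution with speed $c'$. It is nonnegative and equals $1$ for large $s$. The comparison principle therefore gives, for some $\tau$,
\begin{equation}\label{comp}
u(t,z)\le W(x\cdot e+c't+\tau,z)\quad\hbox{for all }t\geq 0.
\end{equation}
This proves the first claim, and the second follows by symmetry. For the last one, take $R^+\vp_1<c_1<c_2<R^-\vp_2$. Both estimates apply in the strip $-c_2t\le x\cdot e\le-c_1t$, which contains a translate of $C$ when $t$ is large.\qed

\begin{lemm}\label{cross}
Let $c\in\R$ and let $\vp\in\T$ satisfy $0<\vp<1$, $\vp(+\infty)=1$ and $R\vp\le c$. Suppose that, for some $\sigma$,
\begin{equation}\label{crosshyp}
L_c\vp+f(\vp+\eta)\le0\quad\hbox{whenever }s\ge\sigma\hbox{ and }0<\eta<1-\vp(s,z).
\end{equation}
Then, for every $\eps>0$, there is $\tilde\vp\in E^+$ with $\tilde\vp(-\infty)=\vp(-\infty)$ and $R^+\tilde\vp\le c+\eps$.
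\end{lemm}
\noindent\textit{Proof.} Take $\tilde\vp=\vp+\eta\xi_\sigma$ with $\eta>0$ small. We must check that $L_{c+\eps}\tilde\vp+f(\tilde\vp)\le0$ where $\tilde\vp<1$. This is clear for $s\le\sigma$, and it follows from (\ref{crosshyp}) for $s\ge\sigma+S_0$. In between, the left-hand side is at most $-\eps\vp_s+O(\eta)$, and $\vp_s$ has a positive lower bound.\qed

\section{Case of an arbitrary nonlinearity: proof of Theorem \ref{main}}
\subsection{Two auxiliary problems}
Let $\alpha=(\Lambda+1)\xi$. For $c\ne0$, Lemma \ref{iter} provides the \emph{minimal} solution $a_c$ of the problem with a source,
\begin{equation}\label{source}
L_ca+f(a)+\alpha(s)(1-a)=0,
\end{equation}
and the \emph{maximal} solution $b_c$ of the problem with a sink,
\begin{equation}\label{sink}
L_cb+f(b)-\alpha(-s)\,b=0.
\end{equation}
The symmetry exchanges these two problems. The first is a continuous counterpart of Weinberger's recursion \cite{W}. Set
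$$P(c)=a_c(-\infty),\qquad Q(c)=b_c(+\infty).$$
These are periodic states. Since $a_c$ and $b_c$ are nondecreasing in $s$, their extremality shows that $P$ and $Q$ are nonincreasing in $c$.

The only periodic solution $r\ge0$ of $\nabla\cdot(A\nabla r)+q\cdot\nabla r+f(r)-(\Lambda+1)r=0$ with the boundary condition is $r=0$, by the maximum principle. Hence $b_c(-\infty)=0$, and by symmetry $a_c(+\infty)=1$.

\begin{lemm}\label{test}
Let $c\ne0$ and $\eps>0$.
\begin{enumerate}
\item[(i)] If $P(c)\not\equiv1$, there is $\vp\in E^+$ with $\vp(-\infty)=P(c)$ and $R^+\vp\le c+\eps$.
\item[(ii)] If $Q(c)\not\equiv0$, there is $\vp\in E^-$ with $\vp(+\infty)=Q(c)$ and $R^-\vp\ge c-\eps$.
\item[(iii)] $P(c)=0$ for large $c$, and $P(c)=1$ for large $-c$.
\end{enumerate}
\end{lemm}
\noindent\textit{Proof.} If $P(c)\not\equiv1$, then $a_c\in\T$, $0<a_c<1$ and $Ra_c\le c$. For $s\ge1$ and $0<\eta<1-a_c$,
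$$L_ca_c+f(a_c+\eta)\le-(\Lambda+1)(1-a_c)+\Lambda\eta\le0.$$
So Lemma \ref{cross} gives (i), and (ii) follows by symmetry.

The function $v=\exp(s+\chi+\|\chi\|_\infty)$ satisfies the boundary condition, and $v\ge1$ for $s\ge0$. For large $c$ we have $L_cv+\Lambda v\le0$. Then $\min(v,1)$ is a supersolution of (\ref{source}), so $P(c)=0$. By symmetry, $Q(c_2)=1$ for some $c_2<0$. If $P(c)\not\equiv1$ for some $c<c_2$, then (i), (ii) and Lemma \ref{weak} give $Q(c_2)\le P(c)$, a contradiction.\qed

\subsection{Absence of a gap}
The following inequality is the heart of the proof.

\begin{prop}\label{key}
If $c_1<c$ are nonzero, then $P(c)\le Q(c_1)$.
\end{prop}
\noindent\textit{Proof.} Write $P=P(c)$ and $Q=Q(c_1)$, and suppose that the inequality fails. Then the open interval
$$J=\big(\av{\min(P,Q)},\av P\big)\subset(0,1)$$
is nonempty. We shall repeatedly contradict the following observation.
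\begin{itemize}
\item[$(*)$] No subsolution $W$ of (\ref{sink}) with speed $c_1$ and values in $[0,1]$ has a limit $W(+\infty)\le P$ with $\av{W(+\infty)}>\inf J$.
\end{itemize}
Indeed, such a $W$ lies below $b_{c_1}$, so that $W(+\infty)\le\min(P,Q)$.

We put a sink and a source far apart and look at each level between them. Capturing an approximating sequence at a chosen level is also a basic step in \cite{GR1}.

\medskip\textit{Step 1: the levels in $J$ stay far from the source and from the sink.} For $n\in\mathbb N$, let $w_n$ be the minimal solution of
\begin{equation}\label{both}
L_cw+f(w)+\alpha(s-n)(1-w)-\alpha(-s)\,w=0.
\end{equation}
As above, $w_n(-\infty)=0$ and $w_n(+\infty)=1$, so $w_n\in\T$. The $w_n$ are bounded in $C^{1,\mu}(\ro)$. In $\{s<n\}$, each $w_n$ is a subsolution of (\ref{sink}) with speed $c_1$.

The function $a_c(\cdot-n)$ is a supersolution of (\ref{both}), hence $w_n(\cdot+n)\le a_c$. Every limit of $w_n(\cdot+n)$ solves (\ref{source}). By minimality of $a_c$, it follows that $w_n(\cdot+n)\to a_c$ locally uniformly.

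For $\theta\in J$, define $s_n=s_n(\theta)$ by $\av{w_n(s_n,\cdot)}=\theta$. Since $\av{a_c(s,\cdot)}\ge\av P>\theta$ for all $s$, we have $n-s_n\to+\infty$. Let $\omega$ be the $C^1_{loc}$ limit of any convergent subsequence of $w_n(\cdot+s_n)$. Because $w_n(s+s_n,z)\le a_c(s+s_n-n,z)$, we have
\begin{equation}\label{omega}
\omega_s\ge0,\qquad\av{\omega(0,\cdot)}=\theta,\qquad\omega\le P.
\end{equation}

Suppose that $s_n\to-\infty$ along a subsequence. Then $\omega$ solves $L_c\omega+f(\omega)-(\Lambda+1)\omega=0$. This forces $\omega(+\infty)=0$, contrary to (\ref{omega}). Suppose next that $s_n\to\sigma\in\R$ along a subsequence. Then $\omega(\cdot-\sigma)$ solves (\ref{sink}) with speed $c$. It is thus a subsolution with speed $c_1$, contrary to $(*)$. Therefore
$$s_n\to+\infty,\qquad n-s_n\to+\infty,\qquad L_c\omega+f(\omega)=0.$$

\textit{Step 2: every such limit $\omega$ is a periodic state.} Otherwise $\omega_s>0$, by Lemma \ref{iter}. Let $\omega_n=w_n(\cdot+s_n)$ and
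$$W_n=(1-\xi_0)\,\omega_n+\xi_0\,\omega .$$
This function takes values in $[0,1]$ and satisfies the boundary condition. Consider the slab $0\le s\le S_0$. There, for large $n$, both $\omega_n$ and $\omega$ solve $L_cw+f(w)=0$, and $\omega_n\to\omega$ in $C^1$. Consequently,
$$L_{c_1}W_n+f(W_n)=(c-c_1)\,\omega_s+O(\|\omega_n-\omega\|_{C^1})>0\quad\hbox{in the slab, for large }n.$$
To the left of the slab $W_n=\omega_n$, and to its right $W_n=\omega$. Hence $W_n(\cdot-s_n)$ is a subsolution of (\ref{sink}) with speed $c_1$. Its limit at $+\infty$ is $\omega(+\infty)$, and this contradicts $(*)$.

\medskip\textit{Step 3: a continuum of periodic states, and linearization at one of them.} Extract a subsequence along which $w_n(\cdot+s_n(\theta))$ converges to a periodic state $r_\theta$ for every rational $\theta\in J$. These states are ordered, and $\av{r_\theta}=\theta$. For irrational $\theta\in J$, any limit is squeezed between the $r_{\theta'}$ with $\theta'$ rational, so it is unique. Thus, for all $\theta\in J$,
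\begin{equation}\label{flat}
w_n(\cdot+s_n(\theta))\to r_\theta\ \hbox{ locally uniformly},\qquad\av{r_\theta}=\theta,\qquad r_\theta\le P.
\end{equation}
For $\theta<\theta'$, the difference $r_{\theta'}-r_\theta\ge0$ solves a linear elliptic equation whose zero-order coefficient is bounded by $\Lambda$. The Harnack inequality up to the boundary gives a constant $M$ such that
\begin{equation}\label{harnack}
M^{-1}(\theta'-\theta)\le r_{\theta'}-r_\theta\le M(\theta'-\theta)\quad\hbox{in }\o.
\end{equation}

For each $z$, the map $\theta\mapsto r_\theta(z)$ is therefore bi-Lipschitz. So the Lipschitz function $f(z,\cdot)$ is differentiable at $r_\theta(z)$ for almost every $\theta$. By Fubini's theorem, we can fix $\theta\in J$ such that, with $r=r_\theta$, the derivative $B(z)=f_u(z,r(z))$ exists for almost every $z$.

For $\theta'>\theta$, the quotient $B_{\theta'}=(f(r_{\theta'})-f(r))/(r_{\theta'}-r)$ satisfies $k_{B_{\theta'}}(0)=0$, with eigenfunction $r_{\theta'}-r$. Letting $\theta'\downarrow\theta$ and using (T4), we obtain $k_B(0)=0$.

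For $\eta>0$, define
$$B^\eta(z)=\sup_{0<|h|\le\eta}\frac{f(z,r(z)+h)-f(z,r(z))}{h}.$$
Then $B^\eta\to B$ boundedly and almost everywhere as $\eta\to0$. Moreover,
\begin{equation}\label{onesided}
f(r+h)\le f(r)+B^\eta h,\qquad f(r-h)\ge f(r)-B^\eta h\qquad\hbox{for }0\le h\le\eta.
\end{equation}

\textit{Step 4: conclusion.} Since $c_1<c$, at least one of the following two cases occurs.

\smallskip\underline{\textit{Case 1:}} $k_B'(0)<c$. Choose $\lambda>0$ with $k_B(\lambda)<c\lambda$, and then $\eta>0$ with $k_{B^\eta}(\lambda)<c\lambda$. Let $\psi$ be the eigenfunction for $k_{B^\eta}(\lambda)$ with $\max\psi=\eta/2$. By (\ref{eig}) and (\ref{onesided}),
$$g=r+e^{\lambda s}\psi$$
is a supersolution with speed $c$ near $\{s\le0\}$. By (\ref{harnack}), there is $\theta'>\theta$ in $J$ with $r_{\theta'}<r+\psi$. Put $\sigma_n=s_n(\theta')$.

For large $n$, we have $w_n(\sigma_n,\cdot)<g(0,\cdot)$ by (\ref{flat}), and $\sigma_n<n$. Consider the function equal to $\min(w_n,g(\cdot-\sigma_n))$ for $s\le\sigma_n$ and to $w_n$ for $s\ge\sigma_n$. It is a supersolution of (\ref{both}), because the source vanishes for $s\le n$ and the sink has the favourable sign. By minimality of $w_n$,
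$$w_n(s+\sigma_n,z)\le r(z)+e^{\lambda s}\psi(z)\quad\hbox{for all }s\le0.$$
Letting $n\to\infty$ and then $s\to-\infty$, we get $r_{\theta'}\le r$. This contradicts (\ref{harnack}).

\smallskip\underline{\textit{Case 2:}} $k_B'(0)>c_1$. Choose $\lambda<0$ with $k_B(\lambda)<c_1\lambda$, and then $\eta>0$ with $k_{B^\eta}(\lambda)<c_1\lambda$. Let $\psi$ be the corresponding eigenfunction with $\max\psi=\eta/2$. Now
$$g=r-e^{\lambda s}\psi$$
is a subsolution with speed $c_1$ near $\{s\ge0\}$. By (\ref{harnack}), there are $\theta'<\theta$ in $J$ and $S>0$ such that $g(0,\cdot)<r_{\theta'}<g(S,\cdot)$. Put $\sigma_n=s_n(\theta')$. For large $n$, (\ref{flat}) and Step 1 give
$$g(0,\cdot)<w_n(\sigma_n,\cdot),\qquad w_n(\sigma_n+S,\cdot)<g(S,\cdot),\qquad0<\sigma_n<\sigma_n+S<n.$$
By (T1), we may glue $w_n$, on the left, to $g(\cdot-\sigma_n)$, on the right. The result is a subsolution of (\ref{sink}) with speed $c_1$ and values in $[0,1]$. Its limit at $+\infty$ is $r$, which contradicts $(*)$.

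Both cases are impossible, and the proposition is proved.\qed

\subsection{Proof of formul{\ae} (\ref{mm1})--(\ref{spread})}
For $c\in\R$, let $p_c$ be the limit of $P(c')$ as $c'\downarrow c$ with $c'\neq0$. By elliptic estimates, the limit is uniform and is a periodic state. The family $(p_c)$ is nonincreasing and right-continuous. By Lemma \ref{test}, it equals $0$ for large $c$ and $1$ for large $-c$. By definition and by Proposition \ref{key}, for $c_1\ne0$,
\begin{equation}\label{order}
P(c_1)\le p_c\quad\hbox{if }c<c_1,\qquad\qquad p_c\le Q(c_1)\quad\hbox{if }c_1<c.
\end{equation}
For the second inequality, insert $P(c_2)$ for some nonzero $c_2\in(c_1,c)$.

Given $c<c'$, choose a nonzero $c_1\in(c,c')$. Lemmas \ref{test} and \ref{weak} bound $u$ asymptotically from above by $P(c_1)$ in $\{x\cdot e\le-c't\}$, and from below by $Q(c_1)$ in $\{x\cdot e\ge-ct\}$. These bounds are trivial when $P(c_1)\equiv1$ or $Q(c_1)\equiv0$, respectively. With (\ref{order}), this proves (\ref{spread}).

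Now fix $\theta\in[0,1)$. Let $\gamma=\min\{c:\av{p_c}\le\theta\}$, and let $I$ and $S$ be the infimum and the supremum in (\ref{mm1}).
\begin{itemize}
\item If $c_1>\gamma$ is nonzero, then $\av{P(c_1)}\le\theta<1$ by (\ref{order}). Lemma \ref{test}(i) gives $I\le c_1$. Hence $I\le\gamma$.
\item If $c_1<\gamma$ is nonzero, then $\av{Q(c_1)}\ge\av{p_c}>\theta$ for $c\in(c_1,\gamma)$. Lemma \ref{test}(ii) gives $S\ge c_1$. Hence $S\ge\gamma$.
\item If $I<S$, there are admissible $\vp_1,\vp_2$ with $R^+\vp_1<R^-\vp_2$. Lemma \ref{weak} gives $\theta<\av{\vp_2(+\infty)}\le\av{\vp_1(-\infty)}\le\theta$, which is absurd.
\end{itemize}
Thus $I=S=\gamma$.

For $\theta\in(0,1]$, let $\tilde\gamma=\inf\{c:\av{p_c}<\theta\}$. By (\ref{order}), $\av{P(c_1)}<\theta$ for nonzero $c_1>\tilde\gamma$, and $\av{Q(c_1)}\ge\theta$ for nonzero $c_1<\tilde\gamma$. The same three arguments prove (\ref{mm2}), with value $\tilde\gamma$.

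Finally, $p_c\equiv0$ exactly when $c\ge\gamma(0)$. Also, $p_c\equiv1$ for $c<\tilde\gamma(1)$ and $p_c\not\equiv1$ for $c>\tilde\gamma(1)$. Then (\ref{spread}) yields $c^+=\gamma(0)$ and $c^-=\tilde\gamma(1)$.\qed

\section{Case of test functions in $E$, and of fronts: proof of Theorem \ref{thmE}}
\textit{Proof of (i).} If $c>c^+$ is nonzero, then $P(c)=0$ by (\ref{order}). So $a_c\in E$ and $Ra_c\le c$. This gives $\inf_E\sup R\vp\le c^+$.

Conversely, let $\vp\in E$ satisfy $R\vp\le c$. Choose $\sigma$ such that $\vp\ge1-\rho$ for $s\ge\sigma$. Then (\ref{near1}) implies (\ref{crosshyp}). Lemma \ref{cross} and formula (\ref{mm1}) with $\theta=0$ give $c^+\le c$. The statement on $c^-$ follows by symmetry.

\medskip\textit{Proof of (ii).} We always have $c^-\le c^+$. If there is a front with speed $c$, using it as a test function in (i) gives $c^+\le c\le c^-$.

Now let $U$ be a stationary front, and suppose that $c^+>0$. By (\ref{mm1}), there are $c>0$ and $\vp\in E^-$ with $R^-\vp>c$ and $\av{\vp(+\infty)}>0$. The function
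$$v(t,z)=\max(\vp(x\cdot e+ct,z),0)\le1$$
is a subsolution of (\ref{eq}). It vanishes where $x\cdot e+ct\le s_0$, for some $s_0$.

Take $t_0$ so negative that $U\ge1-\rho$ on the support of $v(t,\cdot)$ for all $t\le t_0$. For such $t$, we have $f(v)\le f(U)$ wherever $v>U$. So $(v-U)^+$ is a bounded subsolution of (\ref{eq}) without the reaction term. Its supremum tends to $0$ as $t\to-\infty$. Hence $v\le U$ for $t\le t_0$, and then for all $t$ by comparison.

Letting $t\to+\infty$ gives $\vp(+\infty)\le U$. Since $\vp(+\infty)$ is periodic and $U\to0$ as $x\cdot e\to-\infty$, we get $\vp(+\infty)\le0$, a contradiction. Thus $c^+\le0$, and $c^-\ge0$ by symmetry.

\medskip\textit{Proof of (iii).} By (i) and Theorem \ref{thmES}, $c^+=c^*(e)$. Let $r$ be a periodic state. Integrating its equation over $C$, and using $\nabla\cdot q=0$ and $q\cdot\nu=0$, we find $\int_Cf(z,r)=0$. Since $f\ge0$, it follows that $f(z,r(z))\equiv0$. So $r$ is constant by the maximum principle, and the ZFK condition forces $r\in\{0,1\}$. Each $p_c$ is therefore $0$ or $1$, and (\ref{levels}) gives $c^-=c^+$. Formula (\ref{maxmin}) is (\ref{mm2}) with $\theta=1$.\qed

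\section{Case of equality in the min-max formula: proof of Theorem \ref{thmmin}}
In this section $c=c^+\ne0$. We call $V$ \emph{admissible} if it is a Lipschitz supersolution with speed $c$, nondecreasing in $s$, with $V(-\infty)=0$ and $V(+\infty)=1$ uniformly. Minimizers are admissible, and so is the minimum of two of them. Let $G$ be the resolvent in (T3) with $K=\Lambda+1$, and put $TV=G(KV+f(V))$.

\begin{lemm}\label{smooth}
If $V$ is admissible, then $U=TV$ is a minimizer, $U\le V$, and
\begin{equation}\label{strict}
L_cU+f(U)\le-(V-U).
\end{equation}
Moreover, either $V=U$ is a front, or $U<V$ everywhere.
\end{lemm}
\noindent\textit{Proof.} By (T3), $U$ is regular, $U_s\ge G(V_s)>0$ and $U\le V$. Since $G$ commutes with shifts, $U$ has the same limits as $V$. So $U\in E$. Next,
$$L_cU+f(U)=-K(V-U)+f(U)-f(V),$$
which gives (\ref{strict}). Hence $RU\le c$, and $U$ is a minimizer by Theorem \ref{thmE}(i). The alternative is (T2) applied to $V-U$.\qed

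We also use the following observation.
\begin{itemize}
\item[$(**)$] Let $\vp_1,\vp_2$ be minimizers, shifted so that they agree at some point. If $V=\min(\vp_1,\vp_2)$ is a front, then $\vp_1=\vp_2=V$.
\end{itemize}
This is (T2) applied to $\vp_i-V$.

\subsection{Proof of (a)}
By $(**)$, it suffices to show that every admissible $V$ is a front. Suppose that $V$ is not. Then $U=TV$ satisfies (\ref{strict}) with $V-U>0$. We use this strict inequality to lower the speed, in the spirit of \cite{WXZ}.

Since $c>\cl$, there are $0<\lambda_1<\lambda_2$ and $m>0$ with $k(\lambda_i)-c\lambda_i\le-2m$. By (\ref{C1}), there is $\kappa\in(0,1)$ such that
$$f(u)-f(v)\le(\zeta+m)(u-v)\quad\hbox{for }0\le v\le u\le\kappa.$$
Let $g_i=e^{\lambda_is}\psi_{\lambda_i}$, normalized by $\max\psi_{\lambda_i}=\kappa/2$. If $0<\eps\le m/\lambda_2$, then $g_2$ is a supersolution with speed $c-\eps$ near $\{s\le0\}$.

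Choose $s_0$ with $U(s_0,\cdot)<g_2(0,\cdot)$. Choose $s_2\ge s_0+S_0$ with $U\ge1-\rho$ for $s\ge s_2$. For $\eta>0$, set
$$\tilde U=U+\eta\big[(1-\xi_{s_0})g_1+\xi_{s_0}\big].$$
For small $\eta$, we have $\tilde U(s_0,\cdot)<g_2(0,\cdot)$, and we claim that
$$L_c\tilde U+f(\tilde U)\le-\tfrac12(V-U)\quad\hbox{in }\ro.$$
For $s\le s_0$, we have $\tilde U\le\kappa$, so the perturbation adds at most $\eta(L_c+\zeta+m)g_1\le0$ to the left-hand side of (\ref{strict}). For $s\ge s_2$, it adds $f(U+\eta)-f(U)\le0$. For $s_0\le s\le s_2$, it adds $O(\eta)$, while $V-U$ has a positive lower bound. This proves the claim. We now fix $\eta$.

Since $\lambda_1<\lambda_2$, there is $s_1<s_0$ with
$$g_2(s_1-s_0,\cdot)<\eta g_1(s_1,\cdot)\le\tilde U(s_1,\cdot).$$
There is also $s_3>s_0$ such that $\tilde U>1$ for $s\ge s_3$. By the claim, $\tilde U$ is a supersolution with speed $c-\eps\neq0$ near $\{s_1\le s\le s_3\}$ when $\eps>0$ is small. Define
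$$W=\left\{\begin{array}{ll}g_2(\cdot-s_0)&\hbox{for }s\le s_1,\\ \min(g_2(\cdot-s_0),\tilde U)&\hbox{for }s_1\le s\le s_0,\\ \min(\tilde U,1)&\hbox{for }s\ge s_0.\end{array}\right.$$
By (T1), $W$ is a positive supersolution with speed $c-\eps$. It tends to $0$ at $-\infty$ and equals $1$ for large $s$. The comparison (\ref{comp}) then gives $c^+\le c-\eps$, a contradiction.\qed

\subsection{Proof of (b) and (c)}
The analytic function $k(\lambda)-c\lambda$ is nonnegative for $\lambda>0$, vanishes at $\lambda^*$, and is positive at $0$. So its derivative vanishes at $\lambda^*$, and there is $\kappa\in(0,\beta\lambda^*)$ such that $m:=k(\lambda^*+\kappa)-c(\lambda^*+\kappa)>0$. Set
$$h=e^{\lambda^*s}\psi_{\lambda^*},\qquad h_1=-\partial_\lambda(e^{\lambda s}\psi_\lambda)\big|_{\lambda=\lambda^*},\qquad h_2=e^{(\lambda^*+\kappa)s}\psi_{\lambda^*+\kappa}.$$
These functions satisfy the boundary condition, and
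\begin{equation}\label{hs}
(L_c+\zeta)h=(L_c+\zeta)h_1=0,\qquad(L_c+\zeta)h_2=mh_2,\qquad h_1\sim|s|\,h\ \hbox{ as }s\to-\infty.
\end{equation}

\textit{Step 1: a lower bound.} Let $v>0$ be a supersolution of $L_cv+Bv=0$, where $B$ is bounded and $B-\zeta=O(e^{\beta\lambda^*s})$ as $s\to-\infty$. We claim that
\begin{equation}\label{lower}
v\ge\eps h\quad\hbox{for }s\le s_0,\hbox{ for some }\eps>0\hbox{ and }s_0\in\R.
\end{equation}
Since $\kappa<\beta\lambda^*$, (\ref{hs}) gives $s_0$ such that, for $s\le s_0$,
$$(L_c+B)(h+h_2)\ge\tfrac m2h_2,\qquad(L_c+B)(h_1-h_2)\le0,\qquad h_1-h_2>0.$$
For $\eta>0$, the function $Y_\eta=h+h_2-\eta(h_1-h_2)$ is thus a strict subsolution in $\{s\le s_0\}$. It is negative near $s=-\infty$.

Suppose that $Y_\eta/v$ had a positive maximum $M'$ over $\{s\le s_0\}$ at a point with $s<s_0$. Then $M'v-Y_\eta\ge0$ would be a strict supersolution vanishing at that point, contrary to (T2). Therefore $Y_\eta/v\le\max_{s=s_0}(h+h_2)/v$ for $s\le s_0$. Letting $\eta\to0$ proves (\ref{lower}).

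\medskip\textit{Step 2: if $\phi^*=O(e^{\lambda^*s})$, the minimizer is unique.} We use the sliding method, as in \cite{BH,ES}. Let $\vp$ be a minimizer, shifted so as to agree with $\phi^*$ at some point. Let $V=\min(\vp,\phi^*)$ and $\phi^\tau=\phi^*(\cdot+\tau)$. Fix $s_2$ such that $V\ge1-\rho$ for $s\ge s_2$. We first note that
\begin{equation}\label{right}
\phi^\tau\le V\hbox{ for }s\le s_2\quad\Longrightarrow\quad\phi^\tau\le V\hbox{ everywhere}.
\end{equation}
Indeed, by (\ref{near1}), $v=(\phi^\tau-V)^+$ is then a subsolution of $L_cv=0$ which tends to $0$ at $\pm\infty$. Applying (T2) to $\max v-v$ gives $v=0$.

Since $V\le\phi^*=O(h)$, condition (\ref{C1}) allows us to apply Step 1 to $V$, with $B=f(V)/V$. Hence $\phi^\tau\le V$ for $s\le s_2$ when $\tau$ is very negative, and therefore everywhere by (\ref{right}). Let $\tau^*\le0$ be the largest $\tau$ with $\phi^\tau\le V$, and let $v=V-\phi^{\tau^*}$.

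Suppose that $v\not\equiv0$. Then $v>0$ by (T2). Step 1 applies to $v$, with $B=(f(V)-f(\phi^{\tau^*}))/v$. So $v\ge\eps h$ for $s\le s_2$, after decreasing $\eps$. On the other hand, $\phi^*=O(h)$ solves a linear equation with bounded coefficients. Local parabolic estimates therefore give
$$0\le\phi^\tau-\phi^{\tau^*}\le M(\tau-\tau^*)^{1/2}h\quad\hbox{for }s\le s_2,\ \tau^*\le\tau\le\tau^*+1.$$
Thus $\phi^\tau\le V$ for $s\le s_2$ when $\tau>\tau^*$ is close to $\tau^*$. By (\ref{right}), this contradicts the choice of $\tau^*$.

So $V=\phi^{\tau^*}$ is a front, and $\vp=\phi^*$ by $(**)$.

\medskip\textit{Step 3: if $\phi^*$ is not $O(e^{\lambda^*s})$, there is another minimizer.} Let $g=h-h_2$. By (\ref{C1}) and (\ref{hs}), there is $s_0$ such that, for $s\le s_0+1$,
$$0<g<1,\qquad g_s>0,\qquad L_cg+f(g)\le-mh_2+Mg^{1+\beta}\le0.$$
Shift $\phi^*$ so that $\phi^*(s_0,\cdot)<g(s_0,\cdot)$. The function $V$ equal to $\min(\phi^*,g)$ for $s\le s_0$ and to $\phi^*$ for $s\ge s_0$ is admissible. By Lemma \ref{smooth}, $TV$ is a minimizer, and $TV\le V=O(e^{\lambda^*s})$. So $TV$ is not a shift of $\phi^*$. This completes the proof of (b).

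\medskip\textit{Step 4: proof of (c).} If $f(z,u)\le\zeta(z)u$, then $V=\min(h,1)$ is admissible. The minimizer $U=TV$ satisfies $U<1$, so $U\ne V$. By Lemma \ref{smooth}, $U<V$ everywhere, and (\ref{strict}) shows that $RU<c^+$ at every point. Since $\sup RU=c^+$, the function $RU$ is not constant, and $U$ is not a front.\qed

\end{document}
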